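\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\newcommand{\prf}{\noindent\emph{Proof.\ }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\erem}{\hfill$\Box$}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Hilb}{\mathrm{Hilb}}
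\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Cocycles, Embedding Functors and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of recognizing the $C^*$-tensor categories that admit an
embedding functor (fiber functor), or equivalently an absorbing monoid.
Our main result is that the existence of such a functor is not a Borel
condition on the associator. There is a compact metrizable group $K$ for which
the sign twists of $\Rep K$ admitting an embedding functor form a complete
analytic set. Hence no countable family of cohomological obstructions,
depending in a Borel way on the associator, can solve the problem.
For finitely presented categories we show that it is undecidable.

For $*$-preserving functors, which correspond to discrete quantum groups, the
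condition is closed, and it is decidable for finitely presented categories.
We prove that it is nevertheless NP-complete on an explicit family of sign
twists of $\Rep K$, where $K$ runs through finite $2$-groups or through compact
connected Lie groups.
\end{abstract}


\section{Introduction and related work}

\subsection{Our approach}

A $C^*$-tensor category with conjugates and irreducible unit is the
representation category of a discrete quantum group precisely if it has a
unitary embedding functor into Hilbert spaces \cite{woro}. If unitarity is not
required, embedding functors identify the category with the comodules over a
Hopf algebra. One would like to read off from the category whether such
functors exist. For symmetric categories this is achieved by the theorems of
Doplicher and Roberts \cite{DR} and of Deligne \cite{del}.

M\"uger and Tuset \cite{MT} translated the general question into one about the
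category and its inductive limits: embedding functors correspond to absorbing
monoids. They also showed that absorbing \emph{objects} correspond to integer
valued dimension functions. What is left is to decide when an absorbing object
can be given an associative multiplication. They regard this as a problem of
cohomological nature and leave it open \cite[Remark 3.16]{MT}.

Some obstruction is certainly present. The category of Hilbert spaces graded
by a group, with associator twisted by a $3$-cocycle $\omega$, has an absorbing
object, and it has an embedding functor iff $\omega$ is a coboundary. This
familiar example suggests looking for a general theory that attaches
obstruction classes to a category and produces an embedding functor when all
of them vanish. We show that no such theory exists, and that the failure occurs
very close to the symmetric case.

Let $K$ be a compact metrizable group with centre $Z$. The category $\Rep K$ is
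graded by $\hat Z$, so we can multiply its associator by a cocycle
$\omega\in Z^3(\hat Z,\{\pm1\})$. The resulting $C^*$-tensor categories
$(\Rep K)^\omega$ are parametrized by a compact metrizable space. They all have
the fusion rules and the intrinsic dimensions of $K$, and in particular they all
have absorbing objects. Our main result, Theorem \ref{t-main}, is the following.

\begin{quote}\it
There is a compact metrizable group $K$, a product of finite groups and copies
of $SU(2)$, such that the set of $\omega$ for which $(\Rep K)^\omega$ has an
embedding functor is complete analytic. In particular it is not Borel.
\end{quote}

The condition that there be an absorbing monoid is itself analytic. Thus,
measured by descriptive complexity, the characterization in \cite{MT} cannot be
improved. A criterion assembled by countable conjunctions and disjunctions from
conditions on finitely many $6j$-symbols is Borel, and therefore cannot be
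correct. Corollary \ref{c-obstr} draws the same conclusion for obstruction
classes.

This theorem is about functors that need not be unitary, and it has to be,
because the unitary problem is compact. The two problems compare as follows
(Proposition \ref{p-closed} and Theorems \ref{t-main}, \ref{t-undec}).

\begin{center}
\begin{tabular}{l|c|c}
existence of an embedding functor & unitary & arbitrary\\ \hline
as a condition on the twist & closed & can be complete analytic\\
detected by finitely generated subcategories & yes & no\\
for finitely presented categories & decidable & undecidable
\end{tabular}
\end{center}

The unitary problem is hard in a different sense. In Theorem \ref{t-NP} we solve
it for a family of twists of $\Rep(U(2)^r\times\TT^3)$ and of
$\Rep(D_8^r\times(\ZZ/2)^3)$, where $D_8$ is the dihedral group of order eight.
The answer turns out to encode $3$-colourability of graphs. So the problem is
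NP-complete on this family, even though the absorbing object is fixed and, in
the second case, the categories are finite. The first case also yields
$C^*$-tensor categories with the fusion rules of a compact connected Lie group
that have embedding functors but no unitary ones.

The proofs are elementary, and Theorems \ref{t-NP} and \ref{t-main} come from a
single mechanism. An abelian group of invertible objects acts on the spaces
$E(X)$ of any embedding functor $E$. A suitable cocycle forces the spectrum of
this action on $E(X)\otimes E(Y)$ to be invariant under a prescribed translation.
Either factor can supply the invariance, at a cost in dimension. A
representation of a finite group has a fixed dimension under all embedding
functors, so it can supply only a limited amount. The fundamental
representation of $SU(2)$ can supply any finite amount, but the amount must be
chosen once for all partners. Constructing an embedding functor thereby becomes
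an allocation problem, in which we encode colourings of graphs and branches of
trees.

\subsection{Related work}

Twisting by cocycles on a grading group appears in the work of Kazhdan and Wenzl
\cite{KW}. Quantum groups realizing such twists were constructed by Neshveyev and
Yamashita \cite{NY} and by Bichon, Neshveyev and Yamashita \cite{BNY}. Our Lemma
\ref{l-twist} and the second half of Lemma \ref{l-proj} are variants of their
graded twisting. The signs in Lemma \ref{l-action} are those of the twisted
quantum double \cite{DPR}, and a connection between cubic sign cocycles and
extraspecial $2$-groups is known from \cite{GMN}. The embedding functors of
$\Rep SU(2)$ of non-classical dimension come from the quantum groups of bilinear
forms \cite{DVL}, see \cite{bichon,yama}.

For group-theoretical fusion categories, Ostrik \cite{ostrik} describes the
embedding functors by subgroups and $2$-cochains. That description involves a
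search over subgroups and is consistent with Theorem \ref{t-NP}. In the finite
case embedding functors can be made unitary, as follows from \cite{CGGH}.
Corollary \ref{c-sep} shows that this does not extend to infinite categories.

The source of undecidability in Subsection \ref{ss-fp} is a theorem of Slofstra
\cite{slof}. Solution groups of linear systems were used in a related way in
\cite{AMR} to show that quantum isomorphism of graphs is undecidable. Replacing
$2$-cells by copies of Higman's group is a device familiar from the Kan--Thurston
theorem \cite{KT}. Complexity questions for fusion categories have been studied
in \cite{BS,gal}, where the category is fixed and the task is to evaluate its
invariants. We are not aware of earlier lower bounds, of any of the three kinds
considered here, for the existence of embedding functors.


\section{From Cocycles to Embedding Functors and Back}

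\subsection{Graded Categories and Their Twists}

We refer to \cite{NT} for $C^*$-tensor categories and to \cite{kech} for
descriptive set theory. Our $C^*$-tensor categories have conjugates, direct sums,
subobjects, an irreducible unit and a countable set $\Irr\cC$ of classes of
irreducible objects. Compact groups are metrizable, and $\Rep K$ is the category
of finite dimensional continuous unitary representations. For a countable group
$\Gamma$ we write $\Hilb_\Gamma$ for the category of finite dimensional
$\Gamma$-graded Hilbert spaces. We put $\NN=\{0,1,2,\ldots\}$.

An \emph{embedding functor} is a linear strong tensor functor
$E:\cC\to\Vect_\CC$ into finite dimensional vector spaces. It is automatically
faithful. Its structure maps are denoted by
$d_{X,Y}:E(X)\otimes E(Y)\to E(X\otimes Y)$. We call $E$ \emph{unitary} if it is
a $*$-preserving functor into Hilbert spaces and the $d_{X,Y}$ are unitary. Three
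standard facts will be used.

\begin{itemize}
\item[(F1)] If $E$ is unitary then $\dim E(X)\le d(X)\le\|R\|\,\|\bar R\|$, where
$d(X)$ is the intrinsic dimension and $(R,\bar R)$ is any solution of the
conjugate equations for $X$, cf.\ \cite[Section 2.2]{NT}.
\item[(F2)] If $\Irr\cC$ is finite then $\dim E(X)=d(X)$ for every embedding
functor, by the Perron--Frobenius theorem.
\item[(F3)] Consider the linear tensor category generated by an object $V$ and
morphisms $\mathrm{ev}:V\otimes V\to\mathbf 1$,
$\mathrm{coev}:\mathbf 1\to V\otimes V$, subject to the two duality equations and
$\mathrm{ev}\circ\mathrm{coev}=-2$. After adding direct sums and splitting
idempotents it is equivalent to $\Rep SU(2)$, cf.\ \cite[Section 2.5]{NT} and
\cite{yama}.
\end{itemize}

Let $\cC$ be graded by a countable group $\Lambda$. We denote by
$\Omega(\Lambda)$ the set of normalized $3$-cocycles $\Lambda^3\to\{\pm1\}$. It is
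compact and metrizable in the topology of pointwise convergence. For
$\omega\in\Omega(\Lambda)$, the category $\cC^\omega$ is obtained by multiplying
the associator on homogeneous objects of degrees $g,h,l$ by $\omega(g,h,l)$. It
is a $C^*$-tensor category with the same fusion rules and intrinsic dimensions as
$\cC$. Cohomologous cocycles give unitarily equivalent categories, the underlying
functor being the identity. A degree preserving tensor functor $\cC\to\cD$ is
also a tensor functor $\cC^\omega\to\cD^\omega$.

\begin{defin}
We write $\Emb(\cC)$ for the set of $\omega\in\Omega(\Lambda)$ such that
$\cC^\omega$ has an embedding functor, and $\Emb_*(\cC)$ for the set of those for
which it has a unitary one.
\end{defin}

We begin with the upper bounds. A category is \emph{finitely generated} if all
irreducible objects occur in the tensor powers of one object.

\begin{prop} \label{p-closed}
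Let $\cC$ be graded by $\Lambda$.
\begin{enumerate}
\item $\Emb(\cC)$ is analytic. If $\cC$ is finitely generated, it is an
$F_\sigma$ set.
\item $\Emb_*(\cC)$ is closed.
\item If every finitely generated full $C^*$-tensor subcategory of $\cC^\omega$
has a unitary embedding functor, then so does $\cC^\omega$.
\end{enumerate}
\end{prop}

\prf Choose representatives $X_i$, $i\in\Irr\cC$. The positive integer vectors
$n=(n_i)$ with $n_in_j=\sum_kN_{ij}^kn_k$ form a closed subset $D$ of
$\NN^{\Irr\cC}$. An embedding functor with $\dim E(X_i)=n_i$ is isomorphic as a
linear functor to
\[ E_n(X)=\bigoplus_i\Hom(X_i,X)\otimes\CC^{n_i}. \]
A tensor structure on $E_n$, as a functor on $\cC^\omega$, is a family of
invertible matrices $d_{X_i,X_j}$ satisfying the unit and associativity
conditions. These conditions form a countable system $\Sigma(n,\omega)$ of
polynomial equations for the entries of the matrices and of their inverses. Any
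finite part of the system depends on only finitely many values of $n$ and
$\omega$.

If every finite part of $\Sigma(n,\omega)$ is solvable, then so is the whole
system. Indeed, the equations then generate a proper ideal in a polynomial ring
in countably many variables. The residue field of a maximal ideal containing it
has countable dimension over $\CC$, and hence equals $\CC$. The same statement
holds for solutions by unitary matrices, by compactness. Therefore the set $M$ of
pairs $(n,\omega)$ for which $\Sigma(n,\omega)$ is solvable is closed in
$D\times\Omega(\Lambda)$, and so is the set $M_*$ of pairs with a unitary
solution.

Now $\Emb(\cC)$ is the projection of $M$, so it is analytic. If $X$ generates
$\cC$, then $D$ is the union of the compact sets $\{n\mid\dim E_n(X)\le m\}$, and
the projection is $F_\sigma$. By (F1) the set $M_*$ is compact, which gives 2.
For 3., exhaust $\cC^\omega$ by an increasing sequence of finitely generated
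subcategories. By (F1), a subsequence of the dimension vectors of their unitary
embedding functors converges pointwise to some $n\in D$. Every finite part of
$\Sigma(n,\omega)$ then has a unitary solution.
\qed

We next introduce the cocycles that will give the lower bounds. Let $A$ be a
compact abelian group, written additively, and let $A_2=\{a\in A\mid 2a=0\}$. Let
$I$ be a countable totally ordered set. For $t\in I$ let $V_t$ be a non-zero finite
dimensional Hilbert space and $K_t\subset U(V_t)$ a closed subgroup containing
$\zeta_t=-\id_{V_t}$. Put
\begin{equation} \label{e-K}
K=A\times\prod_{t\in I}K_t,\qquad
Z=A\times\prod_{t\in I}\langle\zeta_t\rangle,\qquad
\Lambda=\hat Z=\hat A\oplus\bigoplus_{t\in I}\ZZ/2 .
\end{equation}
Since $Z$ is central, $\Rep K$ is graded by $\Lambda$. An element $c\in Z$ of
order at most two defines a homomorphism $c:\Lambda\to\ZZ/2$ by
$g(c)=(-1)^{c(g)}$. Three such elements define the cocycle
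\[ [a,b,c](g,h,l)=(-1)^{a(g)\,b(h)\,c(l)} . \]

\begin{defin} \label{d-omega}
Let $z=(z_{st})_{s\ne t}$ be a family in $A_2$ with $z_{st}=z_{ts}$. We put
\[ \omega_z=\prod_{s<t}\,[z_{st},\zeta_s,\zeta_t]\in\Omega(\Lambda),
\qquad \cC_z=(\Rep K)^{\omega_z}. \]
\end{defin}

For each $h\in\Lambda$ we have $\zeta_s(h)=0$ for almost all $s$. So each value of
$\omega_z$ is a finite product and depends on only finitely many of the $z_{st}$.

\subsection{From Embedding Functors to Spectra}

Let $\cD$ be graded by $\Lambda'$, so that $\Hilb_\Gamma\boxtimes\cD$ is graded
by $\Gamma\times\Lambda'$. We identify $\alpha\in\Gamma$ with the corresponding
invertible object.

\begin{lem} \label{l-action}
Let $E$ be an embedding functor of $(\Hilb_\Gamma\boxtimes\cD)^\omega$. There are
invertible operators $\pi_X(\alpha)$ on $E(X)$, for $\alpha\in\Gamma$ and
$X\in\cD$, which are natural in $X$ and satisfy
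\begin{align}
\pi_X(\alpha)\pi_X(\beta)
 &=\omega(\alpha,\beta,x)\,\omega(\alpha,x,\beta)\,\omega(x,\alpha,\beta)\;
   \pi_X(\alpha\beta), \label{e-rep}\\
\pi_X(\alpha)\otimes\pi_Y(\alpha)
 &=\omega(\alpha,x,y)\,\omega(x,\alpha,y)\,\omega(x,y,\alpha)\;
   d_{X,Y}^{-1}\,\pi_{X\otimes Y}(\alpha)\,d_{X,Y} \label{e-mult}
\end{align}
whenever $X,Y\in\cD$ are homogeneous of degrees $x,y$.
\end{lem}

\prf Both $\alpha\otimes X$ and $X\otimes\alpha$ equal $\alpha\boxtimes X$. Let
$\sigma_{\alpha,X}:\alpha\otimes X\to X\otimes\alpha$ be the identity morphism. As
$E(\alpha)$ is one-dimensional, there is a unique operator $\pi_X(\alpha)$ with
\[ d_{X,\alpha}^{-1}\,E(\sigma_{\alpha,X})\,d_{\alpha,X}(e\otimes v)
   =\pi_X(\alpha)v\otimes e,\qquad e\in E(\alpha),\ v\in E(X). \]
It is invertible and natural in $X$. Consider the composite
\[ (\alpha\otimes\beta)\otimes X\to\alpha\otimes(\beta\otimes X)
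 \to\alpha\otimes(X\otimes\beta)\to(\alpha\otimes X)\otimes\beta
 \to(X\otimes\alpha)\otimes\beta\to X\otimes(\alpha\otimes\beta) \]
of three twisted associators and two morphisms $\sigma$. Since $E$ is a tensor
functor, it takes this composite to
$e\otimes e'\otimes v\mapsto\pi_X(\alpha)\pi_X(\beta)v\otimes e\otimes e'$. On the
other hand the composite is $\sigma_{\alpha\beta,X}$ multiplied by the three signs
in (\ref{e-rep}). This proves (\ref{e-rep}). The same argument applied to
\[ \alpha\otimes(X\otimes Y)\to(\alpha\otimes X)\otimes Y
 \to(X\otimes\alpha)\otimes Y\to X\otimes(\alpha\otimes Y)
 \to X\otimes(Y\otimes\alpha)\to(X\otimes Y)\otimes\alpha \]
proves (\ref{e-mult}).
\qed

We return to the group (\ref{e-K}). Write $A_\CC=\Hom(\hat A,\CC^\times)$, again
additively. This group contains $A$, and its elements of order at most two are
those of $A_2$.

\begin{prop} \label{p-nec}
Let $E$ be an embedding functor of $\cC_z$. Then there are non-empty sets
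$S_t\subset A_\CC$ with $|S_t|\le\dim E(V_t)$ such that
\begin{equation} \label{e-spec}
S_s+S_t+z_{st}=S_s+S_t\qquad\mbox{for all }s\ne t.
\end{equation}
\end{prop}

\prf We apply Lemma \ref{l-action} with $\Gamma=\hat A$ and
$\cD=\Rep\prod_tK_t$. Let $x_t$ be the degree of $V_t$. The cocycle $\omega_z$
equals $1$ whenever its second or third argument lies in $\hat A$. By
(\ref{e-rep}), $\pi_t=\pi_{V_t}$ is therefore a representation of the abelian group
$\hat A$. Let $S_t$ be the set of characters occurring as its composition factors.

For $s<t$ we have $\omega_z(\alpha,x_s,x_t)=\alpha(z_{st})$ and
$\omega_z(\alpha,x_t,x_s)=1$. By (\ref{e-mult}),
\[ \pi_{V_s\otimes V_t}\cong z_{st}\otimes\pi_s\otimes\pi_t,\qquad
   \pi_{V_t\otimes V_s}\cong\pi_t\otimes\pi_s , \]
where $z_{st}$ is regarded as a character of $\hat A$. The objects
$V_s\otimes V_t$ and $V_t\otimes V_s$ are isomorphic, so by naturality these two
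representations are isomorphic. Comparing composition factors gives
(\ref{e-spec}).
\qed

\subsection{Construction of Embedding Functors}

\begin{lem} \label{l-twist}
Let $G$ be a compact group, $Z$ a closed central subgroup and $\Lambda=\hat Z$. Let
$\xi,\eta:\Lambda\to G$ be homomorphisms such that all commutators
$\kappa(g,l)=\xi(g)\eta(l)\xi(g)^{-1}\eta(l)^{-1}$ lie in $Z$ and have order at
most two. Put $\omega(g,h,l)=h(\kappa(g,l))$. Then the forgetful functor is a
unitary embedding functor of $(\Rep G)^\omega$ when equipped with
\[ d_{U,V}=\eta(h)\otimes\xi(g),\qquad U,V\mbox{ homogeneous of degrees }g,h. \]
\end{lem}

\prf The function $\omega$ is multiplicative in each variable, hence a cocycle.
The maps $d_{U,V}$ are unitary and natural, and they are the identity if $U$ or
$V$ is the unit. For $W$ of degree $l$ we have
\begin{align*}
d_{U\otimes V,W}(d_{U,V}\otimes\id)
  &=\eta(h+l)\otimes\eta(l)\xi(g)\otimes\xi(g+h),\\
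d_{U,V\otimes W}(\id\otimes d_{V,W})
  &=\eta(h+l)\otimes\xi(g)\eta(l)\otimes\xi(g+h).
\end{align*}
The two operators differ by the action of $\kappa(g,l)$ on $V$, which is the
scalar $\omega(g,h,l)$.
\qed

Let $P_n\subset O(2^n)$ be the real Pauli group. It is generated by $-1$ and the
operators $\mathsf x_i,\mathsf y_i$, $1\le i\le n$, which act on the $i$-th factor
of $(\CC^2)^{\otimes n}$ as
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. These generators are
involutions, $\mathsf x_i\mathsf y_i=-\mathsf y_i\mathsf x_i$, and all other pairs
commute. Thus $P_0=\{\pm1\}$ and $P_1=D_8$. Representations of a matrix group
containing $-1$ will always be graded by the action of $-1$.

\begin{prop} \label{p-suf}
Let $K$ and $z$ be as in Definition \ref{d-omega}. Assume that for each $t\in I$ we
are given a number $n_t\in\NN$ together with
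\begin{enumerate}
\item a subgroup $F_t\subset A_2$ of order at most $2^{n_t}$,
\item a degree preserving tensor functor $\Phi_t:\Rep K_t\to\Rep P_{n_t}$,
\end{enumerate}
and that $z_{st}\in F_s+F_t$ for all $s\ne t$. Then $\cC_z$ has an embedding
functor. If the $\Phi_t$ are restriction functors, it can be taken unitary and
dimension preserving.
\end{prop}

\prf Put $G=A\times\prod_tP_{n_t}$. Then $\Rep G$ is graded by the same group
$\Lambda$ as $\Rep K$. An irreducible representation of a product of compact
groups is an exterior tensor product of irreducible representations, almost all
of them trivial. So the $\Phi_t$ and the identity of $\Rep A$ combine to a degree
preserving tensor functor $\Rep K\to\Rep G$, and hence to a tensor functor
$\cC_z\to(\Rep G)^{\omega_z}$. It suffices to find a unitary dimension preserving
embedding functor of the latter category.

Write $z_{st}=y_{st}+y_{ts}$ with $y_{st}\in F_s$ and $y_{ts}\in F_t$, and put
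\[ \omega'=\prod_{s\ne t}\,[y_{st},\zeta_s,\zeta_t]. \]
Then $\omega'\omega_z=\prod_{s<t}[y_{ts},\zeta_s,\zeta_t]\,[y_{ts},\zeta_t,\zeta_s]$.
This is the coboundary of
\[ (g,h)\mapsto\prod_{s<t}(-1)^{y_{ts}(g)\,\zeta_s(h)\,\zeta_t(h)}, \]
so we may replace $\omega_z$ by $\omega'$.

Choose generators $f_{s,1},\ldots,f_{s,n_s}$ of $F_s$, possibly with redundancy,
and write $y_{st}=\sum_i\ve_{s,i,t}f_{s,i}$ with $\ve_{s,i,t}\in\ZZ/2$. Define
homomorphisms $c_{s,i}:\Lambda\to\ZZ/2$ by the finite sums
$c_{s,i}(l)=\sum_{t\ne s}\ve_{s,i,t}\,\zeta_t(l)$. Let $\xi(g),\eta(l)\in G$ have
trivial component in $A$ and the components
\[ \xi(g)_s=\prod_{i=1}^{n_s}\mathsf x_i^{\,f_{s,i}(g)},\qquad
   \eta(l)_s=\prod_{i=1}^{n_s}\mathsf y_i^{\,c_{s,i}(l)} \]
in $P_{n_s}$. Then $\xi$ and $\eta$ are homomorphisms. The $s$-component of their
commutator $\kappa(g,l)$ is $-1$ to the power
\[ \sum_if_{s,i}(g)\,c_{s,i}(l)=\sum_{t\ne s}y_{st}(g)\,\zeta_t(l). \]
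Hence $h(\kappa(g,l))=\omega'(g,h,l)$, and Lemma \ref{l-twist} applies.
\qed

For $K_t=SU(2)$ the second assumption holds with any $n_t$, by the next lemma and
restriction from $O(2^{n_t})$ to $P_{n_t}$. This is the only source of
non-unitary functors in the paper.

\begin{lem} \label{l-su2}
For every $N\ge1$ there is a degree preserving tensor functor
$\Rep SU(2)\to\Rep O(N)$, in general not $*$-preserving.
\end{lem}

\prf Choose $\lambda\in\CC^\times$ with $N(\lambda+\lambda^{-1})=-2$. Let $O(N)$
act on the first factor of $\CC^N\otimes\CC^2$. The bilinear form with matrix
$B=1_N\otimes\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$ is
invariant and non-degenerate. Taking it as $\mathrm{ev}$ and its inverse as
$\mathrm{coev}$, we obtain a solution of the duality equations with
\[ \mathrm{ev}\circ\mathrm{coev}=\sum_{i,j}B_{ij}(B^{-1})_{ij}
   =N(\lambda+\lambda^{-1})=-2. \]
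By (F3) this defines a tensor functor with $V\mapsto\CC^N\otimes\CC^2$. It
preserves degrees, since $-1\in O(N)$ acts on the image of $V^{\otimes m}$ as
$(-1)^m$.
\qed


\section{On the Complexity of the Embedding Problem}

\subsection{Discrete Quantum Groups vs.\ Graph Colourings}

In this subsection we fix closed subgroups
\[ D_8\subset L\subset U(2),\qquad (\ZZ/2)^3\subset A\subset\TT^3 , \]
and take $K=A\times L^r$. Thus $I=\{1,\ldots,r\}$, $V_t=\CC^2$ and
$A_2=(\ZZ/2)^3$. The category $\cC_z$ is specified by the $3r(r-1)/2$ bits of $z$.
Let $Q=\bigoplus_{X\in\Irr\cC_z}d(X)\,X$ be the absorbing object attached to the
intrinsic dimension, cf.\ \cite[Proposition 3.15]{MT}.

\begin{thm} \label{t-NP}
The following are equivalent.
\begin{enumerate}
\item $\cC_z$ has a unitary embedding functor, i.e.\ it is the representation
category of a discrete quantum group.
\item $Q$ carries the structure of an absorbing monoid.
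\item $\cC_z$ has an embedding functor with $\dim E(V_t)\le2$ for all $t$.
\item There are $f_1,\ldots,f_r\in A_2$ with $z_{st}\in\langle f_s,f_t\rangle$ for
all $s\ne t$.
\end{enumerate}
If $K$ is finite, these conditions hold iff $\cC_z$ has any embedding functor. The
problem of deciding from $(r,z)$ whether they hold is NP-complete.
\end{thm}

\prf Assume 4. Proposition \ref{p-suf}, with $n_t=1$, $F_t=\langle f_t\rangle$ and
restriction from $L$ to $D_8$, gives a unitary dimension preserving embedding
functor. This proves 1., and the regular monoid of the resulting quantum group
\cite[Section 2]{MT} proves 2. Condition 1.\ implies 3.\ by (F1), and 2.\ implies
3.\ by \cite[Proposition 3.2]{MT}. The statement about finite $K$ follows from (F2).

Assume 3. The sets of Proposition \ref{p-nec} have the form
$S_t=\{a_t,a_t+b_t\}$, where $b_t$ may be zero. Put $f_t=b_t$ if $2b_t=0$, and
$f_t=0$ otherwise. Fix $s\ne t$ with $z_{st}\ne0$. The set
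$S=\{0,b_s,b_t,b_s+b_t\}$ is invariant under translation by $z_{st}$, so
$z_{st}\in S$. If $z_{st}$ equals $b_s$ or $b_t$, then it equals $f_s$ or $f_t$.
Otherwise $z_{st}=b_s+b_t$, and the element $b_s+z_{st}$ of $S$ is different from
$0$, $b_s$ and $b_s+b_t$. Thus $b_s+z_{st}=b_t$, which gives $2b_s=0$ and then
$2b_t=0$. So $z_{st}=f_s+f_t$. This proves 4.

Condition 4.\ shows that the problem is in NP. We reduce $3$-colourability of
graphs, which is NP-complete \cite{GJS}, to it. Let $W\subset A_2$ be a subgroup
of order four, with basis $w_1,w_2$. Given a finite simple graph, orient its edges
arbitrarily. Let $I$ consist of the vertices and of the triples $m=(e,i,u)$, where
$e$ is an edge, $i\in\{1,2\}$ and $u\in A_2\setminus W$. If $e$ goes from $k$ to
$l$, put
\[ z_{km}=u,\qquad z_{lm}=u+w_i . \]
All other $z_{st}$ are zero. These data are computable in polynomial time.

Suppose that $k\mapsto f_k$ is a proper colouring by the three non-zero elements
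of $W$. For $m=(e,i,u)$ as above, $f_k$ and $f_l$ span $W$, so
$w_i=\ve f_k+\ve'f_l$ for some $\ve,\ve'\in\ZZ/2$. With $f_m=u+\ve f_k$ we get
$z_{km}=f_m+\ve f_k$ and $z_{lm}=f_m+\ve'f_l$. Thus 4.\ holds.

Conversely, let $(f_t)$ satisfy 4. Fix an edge $e$ from $k$ to $l$ and
$i\in\{1,2\}$. Among the four elements of $A_2\setminus W$ choose $u$ with
$u\ne f_k$ and $u+w_i\ne f_l$, and put $m=(e,i,u)$. Then $u$ lies in
$\langle f_k,f_m\rangle$ but not in $\langle f_k\rangle$, so
$f_m\in u+\langle f_k\rangle$. Likewise $f_m\in u+w_i+\langle f_l\rangle$. Hence
$w_i\in\langle f_k,f_l\rangle$. Since this holds for both values of $i$, the
elements $f_k,f_l$ are distinct non-zero elements of $W$. Colouring isolated
vertices arbitrarily, we obtain a proper $3$-colouring.
\qed

\begin{cor} \label{c-sep}
There is a $C^*$-tensor category with the fusion rules and intrinsic dimensions of
a compact connected Lie group which has an embedding functor, but no unitary one.
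\end{cor}

\prf Take $L=U(2)$ and $A=\TT^3$. Restriction to $SU(2)$, followed by Lemma
\ref{l-su2} with $N=8$, gives a degree preserving tensor functor
$\Rep U(2)\to\Rep P_3$. Proposition \ref{p-suf} with $F_t=A_2$ shows that every
$\cC_z$ has an embedding functor. Now let $z$ come from a graph that is not
$3$-colourable.
\qed

\begin{rema}
The size of the input in Theorem \ref{t-NP} is that of the cocycle $z$. For finite
$K$ the number of irreducible objects is exponential in $r$, so the theorem makes
no claim about fusion categories given by a complete table of $6j$-symbols. \erem
\end{rema}

\subsection{Main Result}

Let $\Seq$ be the set of non-empty finite sequences $a=(a_0,\ldots,a_n)$ in $\NN$,
and write $n=n(a)$. We now take $I=\NN\sqcup\Seq$, with any total order, and
\begin{equation} \label{e-bigK}
K=A\times\prod_{k\in\NN}SU(2)\times\prod_{a\in\Seq}P_{n(a)},
\qquad A=(\ZZ/2)^{\NN\times\NN}.
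\end{equation}
Here $Z$ is the full centre of $K$, and $A_\CC=A=A_2$. Let $e_{k,j}\in A$ be the
element whose only non-zero coordinate is at $(k,j)$. To a subset
$B\subset\Seq$ we associate the family $z=z(B)$ given by
\[ z_{ka}=e_{k,a_k}\qquad\mbox{for }a\in B,\ 0\le k\le n(a), \]
all other entries being zero. We say that $a\in\Seq$ \emph{dominates} a sequence
$N\in\NN^\NN$ if $a_k\ge N_k$ for all $k\le n(a)$.

\begin{prop} \label{p-dom}
The category $\cC_{z(B)}$ has an embedding functor iff there is a sequence
$N\in\NN^\NN$ that is dominated by no element of $B$.
\end{prop}

\prf Let $N$ be such a sequence. For $k\in\NN$ put $n_k=N_k$ and
$F_k=\langle e_{k,j}\mid j<N_k\rangle$, and take $\Phi_k$ from Lemma \ref{l-su2}.
For $a\in\Seq$ put $n_a=n(a)$ and let $\Phi_a$ be the identity. If $a\notin B$, put
$F_a=0$. If $a\in B$, choose $k_0\le n(a)$ with $a_{k_0}<N_{k_0}$ and put
\[ F_a=\langle e_{k,a_k}\mid 0\le k\le n(a),\ k\ne k_0\rangle . \]
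This group has order $2^{n(a)}$. We have $z_{k_0a}\in F_{k_0}$, and $z_{ka}\in F_a$
for $k\ne k_0$. So Proposition \ref{p-suf} gives an embedding functor.

Conversely, let $E$ be an embedding functor and let $S_t\subset A$ be the sets of
Proposition \ref{p-nec}. Let $H_k$ be the subgroup generated by
$S_0\cup\cdots\cup S_k$. It is finite, since $A$ has exponent two. Let $p_k:A\to A$
be the projection onto the coordinates $(k,j)$, $j\in\NN$. As $p_k(H_k)$ is finite,
we can choose $N_k$ such that
\begin{equation} \label{e-Nk}
e_{k,j}\notin p_k(H_k)\qquad\mbox{for all }j\ge N_k .
\end{equation}
Suppose that $a=(a_0,\ldots,a_n)\in B$ dominates $N=(N_k)$. For $0\le k\le n+1$
define
\[ G_k=H_k+\langle e_{0,a_0},\ldots,e_{k-1,a_{k-1}}\rangle, \]
and let $m_k$ be the cardinality of the image of $S_a$ in $A/G_k$.

Let $k\le n$. Since $p_k(G_k)=p_k(H_k)$, it follows from (\ref{e-Nk}) that
$e_{k,a_k}\notin G_k$. By (\ref{e-spec}), the set $S_k+S_a$ is invariant under
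translation by $e_{k,a_k}$. As $S_k\subset G_k$, the image of $S_a$ in $A/G_k$ is
invariant under this translation, which has no fixed points. The group $G_{k+1}$
contains $G_k$ and $e_{k,a_k}$, so the map $A/G_k\to A/G_{k+1}$ identifies the two
points of each orbit. Therefore $m_k\ge2m_{k+1}$. We conclude that
\[ \dim E(V_a)\ge|S_a|\ge m_0\ge2^{n+1}m_{n+1}\ge2^{n+1}. \]
But $V_a$ lies in the finite subcategory $\Rep P_n$, so $\dim E(V_a)=2^n$ by (F2).
This contradiction shows that no element of $B$ dominates $N$.
\qed

Recall that an analytic set is \emph{complete} if every analytic subset of a
zero-dimensional Polish space is its preimage under a continuous map. Such a set
is not Borel. A \emph{tree} is a set of finite sequences in $\NN$ that is closed
under initial segments. The trees form a closed subset of a Cantor space, and
those with an infinite branch form a complete analytic set
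\cite[Theorem 27.1]{kech}.

\begin{thm} \label{t-main}
Let $K$ be the compact group (\ref{e-bigK}) and $Z$ its centre.
\begin{enumerate}
\item The set of $\omega\in\Omega(\hat Z)$ for which $(\Rep K)^\omega$ has an
embedding functor is complete analytic. In particular it is not Borel.
\item There is an $\omega$ such that $(\Rep K)^\omega$ has no embedding functor,
although each of its finitely generated subcategories has one.
\end{enumerate}
\end{thm}

\prf 1. The set is analytic by Proposition \ref{p-closed}. For a tree $T$, let
$B(T)$ be the set of $(a_0,\ldots,a_n)\in\Seq$ for which there is no
$(b_0,\ldots,b_n)\in T$ with $b_k\le a_k$ for all $k$. Whether $a\in B(T)$ depends on
the membership in $T$ of only finitely many sequences. Hence the map
$T\mapsto\omega_{z(B(T))}$ is continuous.

If $T$ has an infinite branch $N$, then no element of $B(T)$ dominates $N$.
Conversely, suppose that no element of $B(T)$ dominates some $N\in\NN^\NN$. Then
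$(N_0,\ldots,N_n)\notin B(T)$ for all $n$. So the sequences $b\in T$ with
$b_k\le N_k$ for all $k$ form an infinite, finitely branching tree, which has an
infinite branch by K\"onig's lemma. By Proposition \ref{p-dom}, the preimage of
$\Emb(\Rep K)$ under our map is thus the set of trees with an infinite branch.

2. Take $B=\Seq$. By Proposition \ref{p-dom}, $\cC_{z(B)}$ has no embedding functor.
On a finitely generated subcategory, the factors $K_t$ act trivially for all $t$
outside a finite set $I_0$. The subcategory is therefore also a tensor subcategory
of $\cC_{z(B\cap I_0)}$. The latter has an embedding functor, because a sequence
$N$ with large $N_0$ is dominated by no element of the finite set $B\cap I_0$.
\qed

By \cite[Proposition 3.2 and Remark 3.12]{MT}, the words `embedding functor' can be
replaced by `absorbing monoid' in this theorem. We now spell out the consequence
for obstruction theory. By a \emph{Borel obstruction} we mean a continuous
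homomorphism $\partial:C'\to C$ of Polish abelian groups together with a Borel map
$o:\Omega(\hat Z)\to C$. It \emph{vanishes} at $\omega$ if
$o(\omega)\in\partial C'$. This includes every class, computed measurably from the
associator, in the cohomology of a countable group or of the fusion ring with
coefficients in a fixed Polish module, such as $\TT$, $\CC^\times$ or a countable
module.

\begin{cor} \label{c-obstr}
There is no countable family of Borel obstructions whose simultaneous vanishing at
$\omega$ is equivalent to the existence of an absorbing monoid for
$(\Rep K)^\omega$.
\end{cor}

\prf The group $\partial C'$ is the image of the Polish group $C'/\ker\partial$
under a continuous injection. It is therefore Borel by the Lusin--Souslin theorem
\cite[Theorem 15.1]{kech}. Thus each obstruction vanishes on a Borel set, and so
does any countable family.
\qed

\begin{rema}
1. By Proposition \ref{p-closed}, the group $K$ cannot be replaced by a Lie group.
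It cannot be replaced by a profinite group either: by (F2) there would then be only
one dimension vector, and the proof of that proposition would show that
$\Emb(\Rep K)$ is closed.

2. In the same way, for each fixed absorbing object the existence of a monoid
structure is a closed condition on $\omega$. What is not Borel is the existence of
\emph{some} absorbing object with this property. \erem
\end{rema}

\subsection{Finitely Presented Categories} \label{ss-fp}

\begin{defin}
A finite presentation of a $C^*$-tensor category $\cC$ consists of finitely many
objects, finitely many morphisms between tensor products of these objects together
with their adjoints, and finitely many relations with algebraic coefficients. We
require that the linear tensor category with these generators and relations becomes
equivalent to $\cC$, by the evident functor, after adding direct sums and splitting
idempotents. We also require that the data contain, for each generating object, a
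solution $(R,\bar R)$ of the conjugate equations and the values of $R^*R$ and
$\bar R^*\bar R$.
\end{defin}

A \emph{signed presentation} is a finite group presentation
$\langle S\mid r_1,\ldots,r_p\rangle$ together with signs $\ve_1,\ldots,\ve_p$. A
\emph{solution} is an assignment of invertible complex matrices of some common size
$N\ge1$ to the generators such that each $r_j$ evaluates to $\ve_j1_N$.

If a solution exists, then there is one by real orthogonal matrices. Indeed, the
group generated by the matrices and $-1$ is residually finite by Malcev's theorem
\cite{mal}. So $-1$ survives in a finite quotient, and we can use its
$(-1)$-eigenspace in the real regular representation of that quotient.

Slofstra proved that it is undecidable whether the distinguished central involution
of the solution group of a linear system over $\ZZ/2$ is non-trivial in some finite
dimensional unitary representation \cite[Corollary 1.4 and Section 3]{slof}. The
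defining relations of such a group equate words in the other generators to powers of
this involution. Passing to its $(-1)$-eigenspace, we see that no algorithm decides
whether a signed presentation has a solution. We need this for presentations whose
$2$-complex is aspherical.

\begin{lem} \label{l-asph}
No algorithm decides whether a given aspherical signed presentation has a solution.
\end{lem}

\prf Start from any signed presentation. We may assume that no $r_j$ is trivial in
the free group on $S$. Consider Higman's group
\[ H=\langle h_1,h_2,h_3,h_4\mid h_i^{-1}h_{i+1}h_i=h_{i+1}^2,\ i\in\ZZ/4\rangle . \]
It has no non-trivial finite quotient and $h_1$ has infinite order \cite{hig}.
Moreover this presentation is aspherical \cite{DV}. For each $j$, adjoin a new copy
$h_{j,1},\ldots,h_{j,4}$ of these generators and of the four relators, with signs
$+1$. Replace the relator $r_j$ by $r_jh_{j,1}^{-1}$, keeping the sign $\ve_j$.

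Up to homotopy, the new $2$-complex is obtained from a wedge of circles by
successively gluing on aspherical complexes along circles that are
$\pi_1$-injective on both sides. It is therefore aspherical. By Malcev's theorem,
every finite dimensional representation of $H$ is trivial. So all $h_{j,i}$ equal
$1$ in any solution, and the two signed presentations have the same solutions.
\qed

Fix an aspherical signed presentation of a group $\Gamma$. The signs form a cellular
$2$-cocycle on a $K(\Gamma,1)$. Hence there is a central extension $\tilde\Gamma$ of
$\Gamma$ by $\{\pm1\}$, with lifts $\tilde s$ of the generators, in which each $r_j$
evaluates to $\ve_j$. Choose a normalized section of this extension and let
$c\in Z^2(\Gamma,\{\pm1\})$ be its cocycle. Solutions correspond to non-zero finite
dimensional representations of $\tilde\Gamma$ in which $-1$ acts as $-1$, that is, to
maps $\pi$ with $\pi(\alpha)\pi(\beta)=c(\alpha,\beta)\pi(\alpha\beta)$. We define
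\[ \cC_\Gamma=(\Hilb_\Gamma\boxtimes\Rep SU(2))^\omega,\qquad
   \omega\big((\alpha,i),(\beta,j),(\gamma,k)\big)=c(\alpha,\beta)^k , \]
where the grading group is $\Gamma\times\ZZ/2$.

\begin{lem} \label{l-proj}
$\cC_\Gamma$ has an embedding functor iff the signed presentation has a solution.
\end{lem}

\prf Let $E$ be an embedding functor and $V$ the fundamental representation of
$SU(2)$. Equation (\ref{e-rep}) reads
$\pi_V(\alpha)\pi_V(\beta)=c(\alpha,\beta)\pi_V(\alpha\beta)$, so there is a solution.

Conversely, a solution gives a map $\pi:\Gamma\to O(N)$ with multiplier $c$. By Lemma
\ref{l-su2} it suffices to construct an embedding functor of
$(\Hilb_\Gamma\boxtimes\Rep O(N))^\omega$. Take the forgetful functor, with
$d=\id_U\otimes\pi(\alpha)$ on $(\alpha\boxtimes U)\otimes(\beta\boxtimes U')$. For
three objects $\alpha\boxtimes U$, $\beta\boxtimes U'$, $\gamma\boxtimes U''$, the two
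composites in the associativity condition are
\[ \id\otimes\pi(\alpha)\otimes\pi(\alpha\beta)\qquad\mbox{and}\qquad
   \id\otimes\pi(\alpha)\otimes\pi(\alpha)\pi(\beta). \]
If $U''$ has degree $k$, they differ by $c(\alpha,\beta)^k$, as required.
\qed

\begin{lem} \label{l-pres}
A finite presentation of $\cC_\Gamma$ can be computed from the aspherical signed
presentation.
\end{lem}

\prf The generating objects are $V$ and $s,s^{-1}$ for $s\in S$. We take the following
morphisms and relations, together with their adjoints.
\begin{itemize}
\item[(a)] $R:\mathbf 1\to V\otimes V$, with $R^*R=2$ and
$(R^*\otimes\id)(\id\otimes R)=-\id$.
\item[(b)] Unitaries $u_s:\mathbf 1\to s\otimes s^{-1}$ and
$\bar u_s:\mathbf 1\to s^{-1}\otimes s$ solving the conjugate equations, and unitaries
$\rho_j:\mathbf 1\to r_j$.
\item[(c)] Unitaries $\tau_s:s\otimes V\to V\otimes s$ for $s\in S\cup S^{-1}$. For a
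word $w$ let $\tau_w:w\otimes V\to V\otimes w$ be their composite. We impose
\[ (\id_V\otimes\tau_s)(\tau_s\otimes\id_V)(\id_s\otimes R)=R\otimes\id_s,\qquad
   \tau_w(\phi\otimes\id_V)=\ve(\phi)\,\id_V\otimes\phi \]
for each generator $\phi:\mathbf 1\to w$ in (b), where $\ve(\rho_j)=\ve_j$ and
$\ve(u_s)=\ve(\bar u_s)=1$.
\end{itemize}
Let $\cP$ be the linear tensor category so presented.

The cocycle $\omega$ is trivial on $\Gamma$ and on $\ZZ/2$, so (a) and (b) have obvious
realizations in $\cC_\Gamma$. An element of $\tilde\Gamma$ is $\pm1$ times the chosen
lift of some $\alpha\in\Gamma$, and we associate to it the morphism
$\pm\sigma_{\alpha,V}$. By the first computation in the proof of Lemma \ref{l-action},
this assignment is multiplicative. Let $\tau_{s^{\pm1}}$ be the morphism associated to
$\tilde s^{\pm1}$. Then the second relation in (c) holds. The first holds by
naturality of $\sigma$, because all signs in (\ref{e-mult}) equal $1$ for the present
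$\omega$. We obtain a tensor functor $\cP\to\cC_\Gamma$. It is full, and every
irreducible object is a summand of an object in its image.

It remains to prove faithfulness. By Whitehead's theorem on free crossed modules
\cite{whi}, the monoidal groupoid presented by (b) is the fundamental $2$-group of the
presentation complex. Since $\pi_2$ vanishes, there is exactly one morphism between
two words if they agree in $\Gamma$, and none otherwise. Using the $\tau_s$ to move all
letters $V$ to the left, we identify each object of $\cP$ canonically with some
$V^{\otimes m}\otimes w$. By (c), this identification turns each generating morphism,
tensored with identities, into one of the form $\pm f\otimes\phi$, where $f$ is built
from (a) and $\phi$ from (b). By (F3), the space
$\Hom_\cP(V^{\otimes m}\otimes w,V^{\otimes m'}\otimes w')$ therefore has dimension at
most $\dim\Hom_{SU(2)}(V^{\otimes m},V^{\otimes m'})$ if $w=w'$ in $\Gamma$, and is zero
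otherwise. These are the dimensions of the corresponding spaces in $\cC_\Gamma$, so the
full functor is faithful.
\qed

\begin{thm} \label{t-undec}
\ 1. There is an algorithm that decides, from a finite presentation of a $C^*$-tensor
category, whether it has a unitary embedding functor.

2. There is no algorithm that decides whether it has an embedding functor. This remains
so for categories with the fusion rules and intrinsic dimensions of
$\Hilb_\Gamma\boxtimes\Rep SU(2)$, all of which have absorbing objects.

3. No computable function of the presentation bounds the dimensions that an embedding
functor, if one exists, needs to assign to the generating objects.
\end{thm}

\prf Up to isomorphism, an embedding functor amounts to a choice of dimensions for the
generating objects and of matrices for the generating morphisms, subject to the
relations. A unitary one amounts to such a choice which also respects adjoints. For
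fixed dimensions, either existence statement is a first order sentence about the real
numbers with algebraic parameters, hence decidable by Tarski's theorem \cite{tar}. In
the unitary case (F1) leaves only a finite, computable set of dimensions to try. This
proves 1. Statement 2.\ follows from Lemmas \ref{l-asph}, \ref{l-proj} and \ref{l-pres}.
A computable bound would reduce the problem in 2.\ to finitely many decidable ones, which
proves 3.
\qed

\begin{rema}
Our constructions do not provide braidings on the twisted categories. They therefore
leave open whether the existence of embedding functors has a simpler description for
braided categories, in the direction suggested in \cite[Remark 3.16]{MT}. \erem
\end{rema}


\end{document}
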